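\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\io}{\int_\Omega}
\newcommand{\one}{\mathbf 1}
\allowdisplaybreaks

\title{Boundedness beyond the quadratic exponent and finite-time blow-up in a doubly degenerate chemotaxis system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the no-flux problem for
\[
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,\qquad v_t=\Delta v-uv,
\]
with $\chi>0$ and $\ell\ge0$, in a smooth bounded convex domain $\Omega\subset\mathbb R^n$. For $n=3$ we construct global bounded weak solutions from arbitrarily large data whenever $1\le\alpha<\frac{7+\sqrt{31}}6\approx2.09$. In every dimension $n\ge2$ we obtain such solutions for $1\le\alpha<2$, and also for $\alpha=2$ if $\chi\|v_0\|_{L^\infty}<1$. In the other direction, if $n\ge3$ and $\alpha>\frac{2n}{n-2}$, then some smooth positive solutions blow up in finite time. Hence $2$ is the critical exponent when all dimensions are considered together.
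\end{abstract}

\noindent\textbf{\textit{Keywords:}} Degenerate diffusion; Chemotaxis; Boundedness; Blow-up\\
\textbf{\textit{Mathematics Subject Classification:}} 35B44, 35B45, 35K59, 35K65, 92C17

\section{Introduction}

We consider the problem
\begin{equation}\label{sys}
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,&x\in\Omega,\ t>0,\\
v_t=\Delta v-uv,&x\in\Omega,\ t>0,\\
(uv\nabla u-\chi u^\alpha v\nabla v)\cdot\nu=\nabla v\cdot\nu=0,&x\in\partial\Omega,\ t>0,\\
u(x,0)=u_0(x),\quad v(x,0)=v_0(x),&x\in\Omega,
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\mathbb R^n$ with smooth boundary, where $\alpha\ge1$, $\chi>0$ and $\ell\ge0$.

Here $u$ is the density of a colony of \emph{Bacillus subtilis} on agar, and $v$ is the concentration of the nutrient on which it feeds. The model without taxis goes back to \cite{Kaw}. The taxis term was added in \cite{LMP}, with $\alpha=2$. The bacteria stop moving wherever $u$ or $v$ vanishes, so a lower bound for $v$ and an upper bound for $u$ each seem to require the other.

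For $n=1$ and $\alpha=2$, global weak solutions were found in \cite{W21}. In the plane, bounded solutions are known for $\alpha<2$ \cite{W24} and for $\alpha=2$ \cite{ZL}. For $n=3$, global solvability was shown for $\alpha\in(\frac76,\frac{13}9)$ in \cite{Li}, for $\alpha\in(\frac32,\frac{19}{12})$ in \cite{DHW}, and for $\alpha\in[0,2)$ in \cite{TY}. Le \cite{Le1} obtained bounded solutions for $n\in\{3,4,5\}$ and $1\le\alpha<\frac52-\frac n4$, and asked for the optimal range when $n=3$. Very recently he treated $n=3$, $\alpha=2$ for large data with $\io\ln u_0>-\infty$ \cite{Le2}, removing a smallness condition from work of Winkler and Wu that is described there.

These results leave three questions. Is $\alpha=2$ the end of the range in three dimensions? How far must the range shrink as $n$ grows? Can solutions blow up at all? We address them for initial data such that
\begin{equation}\label{ini}
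u_0,v_0\in W^{1,\infty}(\Omega),\qquad u_0\ge0,\quad u_0\not\equiv0,\qquad v_0>0\ \text{in }\bar\Omega.
\end{equation}

\begin{theorem}\label{T1}
Let $n\ge2$, let $\Omega\subset\mathbb R^n$ be a bounded convex domain with smooth boundary, let $\chi>0$ and $\ell\ge0$, and assume \eqref{ini}. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] $n=3$ and $2\le\alpha<\alpha_*:=\frac{7+\sqrt{31}}6=2.0946\ldots$;
\item[(ii)] $\alpha=2$ and $\chi\|v_0\|_{L^\infty(\Omega)}<1$;
\item[(iii)] $1\le\alpha<2$.
\end{itemize}
Then \eqref{sys} has a global weak solution in the sense of Definition \ref{D}, with $u,v\in C^0(\bar\Omega\times[0,\infty))$, $v\in C^{2,1}(\bar\Omega\times(0,\infty))$, $u\ge0$, $v>0$ and
\[
\sup_{t>0}\big\{\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|v(\cdot,t)\|_{W^{1,\infty}(\Omega)}\big\}<\infty .
\]
If $u_0$ and $v_0$ are smooth and positive in $\bar\Omega$ and have vanishing normal derivatives, then the classical solution is global and bounded.
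\end{theorem}

\begin{remark}
For $n=3$ the theorem covers all $\alpha\in[1,\alpha_*)$ and all data \eqref{ini}. It thus contains the boundedness theorems of \cite{Le1} and \cite{Le2}, and shows that $\alpha=2$ is not critical in three dimensions. We know of no earlier large-data result with $\alpha>2$ in this dimension. In (ii) the size of $u_0$ is unrestricted, and the condition on $v_0$ does not depend on $n$, $\Omega$ or $u_0$.
\end{remark}

Our second result shows that an upper restriction on $\alpha$ is necessary.

\begin{theorem}\label{T2}
Let $n\ge3$, let $\Omega\subset\mathbb R^n$ be a bounded domain with smooth boundary, and let $x_0\in\Omega$, $\chi>0$, $\ell\ge0$ and
\[
\alpha>\frac{2n}{n-2}.
\]
Then there are positive $u_0,v_0\in C^\infty(\bar\Omega)$, constant near $\partial\Omega$, for which the classical solution of \eqref{sys} blows up at a finite time $T$. It satisfies $v\ge\frac14$, the function $u$ is bounded outside each neighborhood of $x_0$, and
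\[
\lim_{t\nearrow T}\big(n(\alpha-1)(T-t)\big)^{\frac1{\alpha-1}}u(x_0,t)=1 .
\]
\end{theorem}

\begin{remark}
If $\alpha>2$, Theorem \ref{T2} applies whenever $n>\frac{2\alpha}{\alpha-2}$. So the set of $\alpha\ge1$ for which all positive classical solutions in convex domains of all dimensions are global and bounded is either $[1,2)$ or $[1,2]$.
\end{remark}

\begin{remark}
We do not decide between these two sets: the case $\alpha=2$, $n\ge4$, $\chi\|v_0\|_{L^\infty(\Omega)}\ge1$ remains open. So do $\alpha_*\le\alpha\le6$ for $n=3$, and $2<\alpha\le\frac{2n}{n-2}$ for $n\ge4$.
\end{remark}

Our proof of Theorem \ref{T1} replaces the $L^p$ bootstrap of \cite{Le1,Le2} by a study of the set where $u$ is comparable to its maximum $M$. There the nutrient is consumed within a time of order $1/M$. A time-shift estimate of Alt--Luckhaus type \cite{AL} shows that, if $M^{\alpha-2}v$ is small on average on this set, then $u$ changes little during that time. Consumption then stops the growth of $u$. This gives (iii) at once. For (i) we obtain the smallness from a bound for $\nabla v$ in $L^{2\alpha}$. That bound starts from the corrected entropy used in \cite{Le2} for $\alpha=2$ and from the weighted gradient integrals of \cite{W22b}. For (ii) we prove a lower bound for $\Delta v$, in the spirit of Aronson--B\'enilan \cite{AB} and Li--Yau \cite{LY}. The way in which $\Delta v$ is combined there with $\ln u$ resembles the use of the effective viscous flux in \cite{Hoff}.

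Theorem \ref{T2} rests on an explicit singular solution of $u_t=\nabla\cdot(u^\alpha x)$. For $\alpha>\frac{2n}{n-2}$ it collapses so fast that diffusion and the response of the nutrient are perturbations. We control these by a high-order energy estimate, as in \cite{MRRS}, and remove finitely many unstable modes by the topological argument of \cite{BK,MZ}.

Section \ref{S2} contains the solution concept and two basic tools. Section \ref{S3} provides the a priori estimates for cases (i) and (ii). In Section \ref{S4} we derive a boundedness criterion, and in Section \ref{S5} we prove Theorem \ref{T1}. Section \ref{S6} is devoted to Theorem \ref{T2}.

\section{Local existence and several useful inequalities}\label{S2}

\begin{definition}\label{D}
Nonnegative functions $u,v\in L^\infty_{loc}(\bar\Omega\times[0,\infty))$ with $u^2,v\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ form a global weak solution of \eqref{sys} if, for all $\varphi\in C_0^\infty(\bar\Omega\times[0,\infty))$,
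\begin{align*}
-\int_0^\infty\!\!\io u\varphi_t-\io u_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\Big\{\Big(\chi u^\alpha v\nabla v-\frac v2\nabla u^2\Big)\cdot\nabla\varphi+\ell uv\varphi\Big\},\\
\int_0^\infty\!\!\io v\varphi_t+\io v_0\varphi(\cdot,0)&=\int_0^\infty\!\!\io\big\{\nabla v\cdot\nabla\varphi+uv\varphi\big\}.
\end{align*}
\end{definition}

For positive data the system is triangular and nondegenerate, and the following facts are standard (see \cite{Am} and \cite[Lemma 2.1]{W22a}).

\begin{lemma}\label{loc}
Let $u_0,v_0\in C^\infty(\bar\Omega)$ be positive, with vanishing normal derivatives. Then \eqref{sys} has a unique maximal positive solution in $C^{2,1}(\bar\Omega\times[0,T_{\max}))$. It is smooth except possibly on $\partial\Omega\times\{0\}$ and depends continuously on the data. If $T_{\max}<\infty$, then $u$ is unbounded. Moreover, $\|v(\cdot,t)\|_\infty$ is nonincreasing, and
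\begin{equation}\label{mass}
\io u_0\le\io u(\cdot,t)\le\io u_0+\ell\io v_0,\qquad\int_0^{T_{\max}}\!\!\io uv\le\io v_0 .
\end{equation}
\end{lemma}

Until the end of Section \ref{S5}, $\Omega$ is convex and $(u,v)$ is such a solution. We fix $T<T_{\max}$, work on $[0,T]$, write $\iint$ for integrals over $\Omega\times(0,T)$, and put
\[
M:=\max_{\bar\Omega\times[0,T]}u,\qquad H(s):=\int_1^s\sigma^{1-\alpha}\,d\sigma .
\]
Constants do not depend on $T$ or $M$. They depend on the data only through upper bounds for $\|u_0\|_\infty$ and $\|v_0\|_{W^{1,\infty}}$ and positive lower bounds for $\io u_0$, $\min v_0$ and, in case (ii), $1-\chi\|v_0\|_\infty$. Our aim is to bound $M$ by a constant, so we may assume that $M$ is large. We write
\[
X\prec Y
\]
if for all $\delta,K>0$ we have $X\le M^\delta Y+M^{-K}$ once $M$ exceeds a constant depending on $\delta$ and $K$.

Convexity gives $\partial_\nu|\nabla f|^2\le0$ whenever $\partial_\nu f=0$. In particular, the Neumann heat semigroup $P_s$ satisfies $\|\nabla P_sf\|_\infty\le\|\nabla f\|_\infty$.

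\begin{lemma}\label{nut}
For each $\theta\in(0,1)$ there is $C>0$ such that
\begin{gather}
|\nabla v|\le CMv,\qquad\|v(\cdot,t)\|_{L^2(\Omega)}\le Ce^{-t/(CM)},\label{crude}\\
|v^\theta(x,t)-v^\theta(y,s)|\le C\sqrt M\big(|x-y|+|t-s|^{1/2}\big).\label{lip}
\end{gather}
\end{lemma}

\begin{proof}
We use Hamilton's inequality \cite{Ham}: if $0<f\le N$ and $h=P_sf$, then $s|\nabla h|^2\le h^2\ln(N/h)$. It holds in our setting because $s|\nabla h|^2/h-h\ln(N/h)$ is a subsolution of the heat equation with nonpositive normal derivative. By comparison,
\begin{equation}\label{cmp}
e^{-M\sigma}P_\sigma v(t-\sigma)\le v(t)\le P_\sigma v(t-\sigma).
\end{equation}
Let $s=\min\{t,1/M\}$ and $N=\|v(t-s)\|_\infty$. In the formula
\[
v(t)=P_sv(t-s)-\int_0^sP_\sigma(uv)(t-\sigma)\,d\sigma,
\]
both $P_sv(t-s)$ and $M^{-1}P_\sigma(uv)(t-\sigma)$ are at most $\min\{N,ev(t)\}$. Since $h(1+\ln(N/h))^{1/2}$ increases on $(0,N]$, Hamilton's inequality gives
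\begin{equation}\label{ham}
|\nabla v|\le C\sqrt M\,v\,\big(1+\ln(N/v)\big)^{1/2}.
\end{equation}
(If $t<1/M$, we estimate the first term by $|\nabla P_tv_0|\le C\le Cv$ instead.)

For $t\ge1$, \eqref{cmp} and the heat kernel bounds yield $v(t)\ge C^{-1}e^{-M}\io v(t-1)$ and $N\le C\io v(t-1)$. For $t<1$ we have $v\ge e^{-M}\min v_0$. Hence $N/v\le Ce^M$, and the first part of \eqref{crude} follows.

As $N\le\|v_0\|_\infty$, \eqref{ham} also gives $|\nabla v^\theta|\le C\sqrt M$. Now $(P_\sigma v)^\theta(x)$ is the $L^{1/\theta}$ norm of $v^\theta$ with respect to the heat kernel at $x$. By the Gaussian upper bound, it differs from $v^\theta(x)$ by at most $C\sqrt{M\sigma}$. Together with \eqref{cmp} this proves \eqref{lip} for $|t-s|\le1/M$. For larger time differences \eqref{lip} is trivial.

Finally, let $\hat v$ be the spatial mean of $v$. Then
\[
\hat v\io u\le\Big(\io u\io uv^2\Big)^{1/2}+\Big(M\io u\Big)^{1/2}\|v-\hat v\|_{L^2}.
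\]
By Poincar\'e's inequality, $\io v^2\le CM\io(|\nabla v|^2+uv^2)=-\frac{CM}2\frac d{dt}\io v^2$. This gives the second part of \eqref{crude}.
\end{proof}

Given $\delta\in(0,1)$ and $K\ge1$, put $m=M^{-K}$ and $\Lambda=M^{1+\delta}$. Taking $\theta=\delta/(4K)$ in \eqref{lip}, we see that for large $M$,
\begin{equation}\label{har}
v(x,t)\ge m\quad\Longrightarrow\quad|\nabla v(x,t)|^2\le\Lambda v^2(x,t)\ \text{ and }\ \frac12\le\frac{v(x,t')}{v(x,t)}\le2\ \text{ for }|t'-t|\le\frac1\Lambda .
\end{equation}
The remaining region is negligible, because by \eqref{crude}
\begin{equation}\label{tiny}
\iint_{\{v\le2m\}}v\le\sqrt{2m}\iint\sqrt v\le CM^{1-K/2}.
\end{equation}

The next lemma says that a large value of $u$ occupies a definite volume if the taxis is locally weak.

\begin{lemma}\label{conc}
Let $\lambda\in(0,1]$ and $q>n$. There is $\delta_0>0$ with the following property. Suppose that $u_0\le\lambda M/2$, $u(x_0,t_0)\ge\lambda M$ and $0<r\le\delta_0$. Let $B=B_r(x_0)\cap\Omega$. Assume that for all $t\in[0,t_0]$ with $M\int_t^{t_0}v(x_0,s)\,ds\le r^2$ we have
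\[
\frac12\le\frac{v(\cdot,t)}{v(x_0,t)}\le2\ \text{ in }B,\qquad M^{\alpha-2}r^{1-n/q}\|\nabla v(\cdot,t)\|_{L^q(B)}\le\delta_0 .
\]
Then $|\{u(\cdot,t)>\lambda M/2\}|\ge\delta_0r^n$ for some $t\le t_0$.
\end{lemma}

\begin{proof}
Use the variables $y=(x-x_0)/r$ and $s=Mr^{-2}\int_{t_0}^tv(x_0,\cdot)$. With $U=u/M$ and $V=v/v(x_0,t)$,
\[
U_s=\nabla\cdot(UV\nabla U-F)+\ell r^2M^{-1}UV,\qquad F=\chi M^{\alpha-2}U^\alpha V\nabla_yv,
\]
and $\|F(\cdot,s)\|_{L^q(|y|<1)}\le2\chi\delta_0$ for $s\in[-1,0]$. Let $w=(U-\frac\lambda2)_+^2$, extended by zero to times before $t=0$. By Young's inequality,
\[
w_s-\nabla\cdot(a\nabla w)\le\nabla\cdot F_1+f_1,
\]
with no flux through $\partial\Omega$. Here $a=V\max\{U,\frac\lambda2\}\in[\frac\lambda4,2]$, $|F_1|\le2|F|$ and $f_1=C(|F|^2+r^2)$. The local maximum principle for such subsolutions states that
\[
w(0,0)\le C\big(\|w\|_{L^2}+\sup_s\|F_1\|_{L^q}+\sup_s\|f_1\|_{L^{q/2}}\big),
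\]
where the norms refer to the unit cylinder. See \cite{AS} or \cite[Chapter III]{LSU}; boundary points are handled by flattening and even reflection. Thus $\lambda^2/4\le C(\|w\|_{L^2}+\delta_0)$. If the conclusion failed, we would have $\|w\|_{L^2}^2\le\delta_0$, which is impossible for small $\delta_0$.
\end{proof}

\section{A priori estimates}\label{S3}

We begin with case (i). Put $z=H(u)-\chi v$, so that
\begin{equation}\label{zeq}
u_t=\nabla\cdot(u^\alpha v\nabla z)+\ell uv,\qquad\nabla u=u^{\alpha-1}(\nabla z+\chi\nabla v).
\end{equation}

\begin{lemma}\label{diss}
In case (i), $\mathcal D:=\iint u^\alpha v|\nabla z|^2\le C$.
\end{lemma}

\begin{proof}
Let $G=|\nabla\ln v|$ and $q\ge2$. From $(\ln v)_t=\Delta\ln v+G^2-u$ and convexity,
\begin{equation}\label{Gq}
\frac d{dt}\io vG^q+q\io vG^{q-2}|D^2\ln v|^2+\io uvG^q\le-q\io G^{q-2}\nabla v\cdot\nabla u .
\end{equation}
Also $\io vG^{q+2}\le(q+\sqrt n)^2\io vG^{q-2}|D^2\ln v|^2$ by \cite[Lemma 3.4]{W22b}.

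Let $\mathcal H(s)=\int_1^sH\ge0$. It is bounded near $s=0$, as $\alpha<3$. We use \eqref{zeq}, $z\le u$, and \eqref{Gq} with $q=2$. The terms containing $\nabla u\cdot\nabla v$ cancel, and we get
\[
\frac d{dt}\io\Big\{\mathcal H(u)-\chi uv+\frac\chi2vG^2\Big\}+\io u^\alpha v|\nabla z|^2\le(\chi+\ell)\io u^2v .
\]
By \eqref{mass}, $\mathcal D\le C(1+I)$, where $I=\iint u^2v$.

Now take $q=8-2\alpha\in(3,4]$. By \eqref{zeq}, the right-hand side of \eqref{Gq} is at most
\[
-q\chi\io u^{\alpha-1}v^2G^q+q\io u^{\alpha-1}vG^{q-1}|\nabla z| .
\]
For this value of $q$,
\[
\big(u^{\alpha-1}G^{q-1}|\nabla z|\big)^2=u^\alpha|\nabla z|^2\,(uG^q)^{\alpha-2}(G^{q+2})^{3-\alpha}.
\]
Young's inequality therefore gives
\begin{equation}\label{damp}
\iint\big(uv+u^{\alpha-1}v^2\big)G^q\le C(1+\mathcal D).
\end{equation}
By H\"older's inequality, \eqref{mass}, the embedding $W^{1,1}(\Omega)\subset L^{3/2}(\Omega)$ and \eqref{zeq},
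\[
\io u^2v\le C\|u^{5/3}v\|_{L^{3/2}}\le C\io\big(u^{\alpha-\frac13}v|\nabla z|+u^{\alpha-\frac13}v^2G+u^{\frac53}vG+u^{\frac53}v\big).
\]
With $q'=q/(q-1)$ and any $\epsilon>0$, the last integrand is at most
\[
\epsilon\big(u^\alpha v|\nabla z|^2+u^{\alpha-1}v^2G^q+uvG^q\big)+C_\epsilon\big(u^{\alpha-\frac23}+u^{\alpha-1+\frac23q'}+u^{1+\frac23q'}+u^{\frac53}\big)v .
\]
All four exponents of $u$ in the second bracket lie in $[1,2)$. The largest is the second. It is below $2$ precisely when $6\alpha^2-35\alpha+47>0$, and this is true for $2\le\alpha\le2.095$. So that bracket contributes at most $\epsilon u^2v+C_\epsilon uv$. By \eqref{damp} and \eqref{mass}, $I\le C\epsilon(1+I)+C_\epsilon$. Choosing $\epsilon$ small, we get $I\le C$ and $\mathcal D\le C$.
\end{proof}

\begin{lemma}\label{grad}
In case (i), $\io|\nabla v(\cdot,t)|^{2\alpha}\le C$ for all $t\le T$.
\end{lemma}

\begin{proof}
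Put $g=|\nabla v|$ and $h=g^{2\alpha-2}$. By convexity,
\begin{equation}\label{g1}
\frac1{2\alpha}\frac d{dt}\io g^{2\alpha}+\io h|D^2v|^2+\io uhg^2\le-\io vh\nabla u\cdot\nabla v .
\end{equation}
For $L\ge1$ let $c=\min\{u,h/L\}$ and $\Psi=\int_0^u(h-Ls)_+\,ds$. Then $\partial_u\Psi=h-Lc$, $\partial_h\Psi=c$ and $\Psi\le hc\le hu$. The identity $\io\nabla\cdot(v\Psi\nabla v)=0$ gives
\[
-\io vh\nabla u\cdot\nabla v\le-L\io vc\nabla u\cdot\nabla v+\io uhg^2+C\io vhc|D^2v|,
\]
with $C$ independent of $L$. By \eqref{zeq} and $c\le u$,
\[
-vc\nabla u\cdot\nabla v\le\frac1{2\chi}u^\alpha v|\nabla z|^2-\frac\chi2vc^\alpha g^2 .
\]
Next, $Cvhc|D^2v|\le\frac12h|D^2v|^2+C'v^2hc^2$, and
\[
v^2hc^2\le C(vc^\alpha g^2)^{2/\alpha}(hg^4)^{1-2/\alpha}\le\epsilon hg^4+C_\epsilon vc^\alpha g^2 .
\]
Since $\io hg^4=-\io v\nabla\cdot(hg^2\nabla v)\le C\io hg^2|D^2v|$, we have $\io hg^4\le C\io h|D^2v|^2$. We choose $\epsilon$ small and then $L$ large. Then \eqref{g1} becomes $\frac d{dt}\io g^{2\alpha}\le C\io u^\alpha v|\nabla z|^2$, and Lemma \ref{diss} completes the proof.
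\end{proof}

We turn to case (ii), and first dispose of small times.

\begin{lemma}\label{short}
If $\alpha=2$, there are constants $t_*,C_*>0$ such that $u\le C_*$ for $t\le t_*$.
\end{lemma}

\begin{proof}
Suppose that $M$ is large and $T\le M^{-2}$. Then $v\ge e^{-1}\min v_0$, and Duhamel's formula gives $|\nabla v|\le C+CM\sqrt T\le C$. So Lemma \ref{conc} applies at a maximum point of $u$, with $\lambda=1$, $q=2n$ and a small constant $r$. It gives $\io u(\cdot,t)\ge\delta_0r^nM/2$ for some $t$. By \eqref{mass} this is impossible if $M=C_*$ and $C_*$ is large. Hence $u$ cannot reach $C_*$ before time $t_*=C_*^{-2}$.
\end{proof}

\begin{lemma}\label{lap}
In case (ii), for each $p\ge4$ there is $C>0$ such that
\[
\int_{t_*}^t\io(\Delta v)_-^p\le CM^2(1+t)\qquad\text{for }t_*\le t\le T .
\]
\end{lemma}

\begin{proof}
Put $g=|\nabla v|$, $y=\chi v<1$, $\beta(y)=\frac12+\frac1{1-y}$, and
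\[
a(v)=\frac1{2v}+\chi\beta(\chi v),\qquad Q=\Delta v-a(v)g^2,\qquad Z=|D^2v|+\frac{g^2}v .
\]
On $\partial\Omega$ we have $\partial_\nu\Delta v=\partial_\nu(v_t+uv)=0$, and so $\partial_\nu Q\ge0$. Direct differentiation gives $(\partial_t-\Delta)Q=\mathcal N+S(u)$, where
\begin{align*}
\mathcal N&=2a|D^2v|^2+4a'D^2v(\nabla v,\nabla v)+a''g^4,\\
S(f)&=-\Delta(fv)+2a\nabla v\cdot\nabla(fv)+a'fvg^2 .
\end{align*}
Each of the summands $\frac1{2v}$, $\frac\chi2$, $\frac\chi{1-\chi v}$ of $a$ solves $aa''=2a'^2$, and hence contributes a square to $\mathcal N$. Therefore
\[
\mathcal N\ge v|D^2\ln v|^2+\chi|D^2v|^2\ge Z^2/C,\qquad|Q|\le CZ .
\]

\emph{Step 1: the term $S(u)$.} Write $u=u_1+u_2$ with $u_1=(u-1)_+$ and $u_2=\min\{u,1\}$. Let $\Theta=\int_0^u\frac{ds}{\max\{s,1\}}\in[0,1+\ln M]$. The first equation of \eqref{sys} gives
\[
\Theta_t=\nabla\cdot(v\nabla u_1-\chi u_1v\nabla v)+\frac{v|\nabla u_1|^2}{1+u_1}-\chi v\nabla u_1\cdot\nabla v+R,
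\]
where $R=\nabla\cdot(\frac v2\nabla u_2^2-\chi u_2^2v\nabla v)+\ell u_2v$. This identity and the following ones hold in the weak sense, with no flux through $\partial\Omega$. We use it to eliminate $\nabla\cdot(v\nabla u_1)$ from $S(u_1)$, and substitute $\Delta v=Q+ag^2$:
\begin{align*}
S(u_1)={}&-\Theta_t+R-(1+y)u_1Q+\frac{v|\nabla u_1|^2}{1+u_1}+2y(\beta-1)\nabla u_1\cdot\nabla v\\
&+\chi\Big(\beta+y\beta'-\frac32-y\beta\Big)u_1g^2 .
\end{align*}
The two terms with $\nabla u_1$ add up to at least $-\chi y(\beta-1)^2(1+u_1)g^2$. Moreover,
\[
\beta+y\beta'-\frac32-y\beta-y(\beta-1)^2=y\Big(\frac1{1-y}-\frac34\Big)\ge0 .
\]
Thus $S(u_1)\ge-\Theta_t+R-(1+y)u_1Q-Cg^2$.

In the remaining terms we move all derivatives off $u_2$. For example,
\[
2a\nabla v\cdot\nabla(u_2v)=\nabla\cdot(2au_2v\nabla v)-2u_2v\nabla\cdot(a\nabla v).
\]
Since $av$ and $a'v^2$ are bounded, we obtain
\[
S(u_2)+R\ge\Delta G+\nabla\cdot F-CZ,\qquad G=\tfrac12u_2^2v-u_2v,\quad|F|\le Cg,\quad F\cdot\nu=0 .
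\]

\emph{Step 2: a corrector.} Let $\omega$ solve $\omega_t-\Delta\omega=\Theta-G$ with $\partial_\nu\omega=0$ and $\omega(0)=0$, and put $\vartheta=\Theta+\Delta\omega$. Then $(\partial_t-\Delta)\vartheta=\Theta_t-\Delta G$. Maximal regularity \cite{HP} gives $\|\Delta\omega\|_{L^p(\Omega\times(0,t))}\le C\|\Theta-G\|_{L^p(\Omega\times(0,t))}$. Here $C$ is independent of $t$, as one sees by subtracting spatial means. Hence $\int_0^t\io|\vartheta|^p\le Ct(\ln M)^p$. By Step 1,
\begin{equation}\label{Qin}
(\partial_t-\Delta)(Q+\vartheta)\ge Z^2/C-C-(1+y)u_1Q+\nabla\cdot F .
\end{equation}

\emph{Step 3: testing.} Test \eqref{Qin} with $W^{p-2}$, where $W=(Q+\vartheta)_-$. The boundary term has the favorable sign. Where $W>0$ we have $Q\le|\vartheta|-W$, so
\[
(1+y)u_1QW^{p-2}\le2M|\vartheta|^{p-1}.
\]
The term with $F$ is absorbed by means of
\[
|F|^2W^{p-3}\le CZW^{p-3}\le\epsilon Z^2W^{p-2}+C_\epsilon W^{p-4}.
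\]
Finally, $W\le CZ+|\vartheta|$ implies $W^p\le CZ^2W^{p-2}+C|\vartheta|^p$. Altogether,
\[
\frac d{dt}\io W^{p-1}+\frac1C\io W^p\le CM\io(1+|\vartheta|^p).
\]
Multiplying by $\min\{t/t_*,1\}^p$, using Young's inequality and integrating, we find $\int_{t_*}^t\io W^p\le CM(\ln M)^p(1+t)$. The claim follows, since $\Delta v\ge Q\ge-W-|\vartheta|$.
\end{proof}

\section{A boundedness criterion}\label{S4}

In this section $1\le\alpha<3$. We put
\[
U=\frac uM,\qquad\eta=\chi M^{\alpha-2},\qquad\mu=H(U)-\eta v\le0,
\]
so that $U_t=M\nabla\cdot(U^\alpha v\nabla\mu)+\ell Uv$ and $\chi/M\le\eta\le\chi M$. We assume that there are constants $\lambda\in(0,\frac12)$ and $b>0$ such that
\begin{equation}\label{hyp}
k_0:=H(\lambda)<k_1:=H(\tfrac12)-b,\qquad\eta v\le b\ \text{ on }\{U>\lambda\}.
\end{equation}
For $k\in[k_0,k_1]$ let
\[
S_k=\{\mu>k\},\qquad A(k)=M\iint_{S_k}v,\qquad\tilde A(k)=\eta M\iint_{S_k}v^2 .
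\]
Then $\{U>\frac12\}\subset S_k\subset\{U>\lambda\}$. By \eqref{mass}, $\tilde A(k)\le bA(k)\le C$. For large $M$, the set $S_k$ does not meet $\{t=0\}$.

We use the functions
\[
B=\int_0^U(H(s)-\eta v-k)_+\,ds,\qquad\psi=\one_{S_k}\int_k^\mu(s-k)(H^{-1})'(s)\,ds .
\]
On $S_k$ we have $B=\int_k^\mu(s-k)(H^{-1})'(s+\eta v)\,ds$, and all arguments of $H^{-1}$ lie in $[k_0,0]$. Therefore $B$ and $\psi$ are comparable to $(\mu-k)_+^2$, and
\begin{equation}\label{Bpsi}
|B-\psi|\le C\eta v\one_{S_k},\qquad|\nabla\psi|\le C|\nabla\mu|\one_{S_k}.
\end{equation}

\begin{lemma}\label{en}
We have $B_t=\nabla\cdot F+f$, with $F\cdot\nu=0$ on $\partial\Omega$ and
\[
\sup_t\io B+\iint_{S_k}Mv|\nabla\mu|^2+\iint\Big(\frac{|F|^2}{Mv}+|f|\Big)\prec\eta A(k).
\]
\end{lemma}

\begin{proof}
Let $d=(U-H^{-1}(k+\eta v))\one_{S_k}$. Then $\partial_UB=(\mu-k)_+$, $\partial_vB=-\eta d$ and $|\nabla d|\le C(|\nabla\mu|+\eta|\nabla v|)\one_{S_k}$. The identity holds with
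\begin{align*}
F&=MU^\alpha v(\mu-k)_+\nabla\mu-\eta d\nabla v,\qquad f=-MU^\alpha v|\nabla\mu|^2\one_{S_k}+f_1,\\
f_1&=\ell Uv(\mu-k)_++\eta\nabla d\cdot\nabla v+\eta duv .
\end{align*}
Put $\mathcal E=\eta(Mv+|\nabla v|^2/v)\one_{S_k}$. By \eqref{hyp} and the bounds for $\eta$,
\[
|f_1|\le\tfrac12MU^\alpha v|\nabla\mu|^2\one_{S_k}+C\mathcal E,\qquad\frac{|F|^2}{Mv}\le CMv|\nabla\mu|^2\one_{S_k}+C\mathcal E .
\]
By \eqref{har}, \eqref{crude} and \eqref{tiny}, $\iint\mathcal E\prec\eta A(k)$. It remains to integrate the identity for $B_t$.
\end{proof}

\begin{lemma}\label{rec}
If $k_0\le k<k'\le k_1$, then
\[
A(k')\prec\big(A(k)\tilde A(k)\big)^{1/2}+M^{(\alpha-3)/2}A(k).
\]
\end{lemma}

\begin{proof}
Fix $\delta$ and $K$, and let $m$ and $\Lambda$ be as in \eqref{har}. In this proof, $\lesssim$ denotes an inequality that holds for large $M$ up to a factor $M^{C\delta}$ and an additive error $M^{C-K/C}$, with $C$ independent of $\delta$ and $K$. Since $\delta$ and $K$ are arbitrary, it is enough to prove the claim with $\lesssim$. We abbreviate $A=A(k)$ and $\tilde A=\tilde A(k)$.

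Extend $B,\psi,F,f$ by zero to $t<0$, and write $\psi^s(t)=\psi(t)-\psi(t-s)$, and similarly for $B$. Let $\zeta=\min\{1,(v/m-1)_+\}$. By \eqref{crude}, $|\nabla\zeta|\le CM\one_{\{v\le2m\}}$.

For $0<s\le1/\Lambda$, integrate $B_t=\nabla\cdot F+f$ over $(t-s,t)$ and test with $\zeta(t)\psi^s(t)$. Where $\zeta(x,t)>0$, the values of $v(x,\cdot)$ on $[t-s,t]$ are comparable by \eqref{har}. Hence Young's inequality, Lemma \ref{en} and \eqref{tiny} give
\[
\iint\zeta B^s\psi^s\le Cs\iint\Big(\frac{|F|^2}{Mv}+|f|+Mv|\nabla\psi|^2+M^3v\one_{\{v\le2m\}}\Big)\lesssim\frac{\eta A}M .
\]
Now $|\psi^s|^2\le2B^s\psi^s+|B^s-\psi^s|^2$, and $\iint|B-\psi|^2\le C\eta A/M$ by \eqref{Bpsi}. So $M\iint\zeta|\psi^s|^2\lesssim\eta A$. Since $(\psi^s)_+$ vanishes outside $S_k$, the Cauchy--Schwarz inequality and \eqref{tiny} yield
\begin{equation}\label{shift}
M\iint v(\psi^s)_+\lesssim(A\tilde A)^{1/2},\qquad\text{uniformly in }s\in(0,1/\Lambda].
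\end{equation}

Next let $\Psi(t)=\Lambda\int_0^{1/\Lambda}\psi(t-s)\,ds$, and test the equation for $v$ with $\zeta\Psi$. Note that $\zeta$ is a nondecreasing function of $v$ whose primitive lies between $0$ and $v$, and that $\Psi_t=\Lambda\psi^{1/\Lambda}$. Thus
\[
\iint\zeta\Psi uv\le\Lambda\iint v(\psi^{1/\Lambda})_++\iint\zeta|\nabla\Psi||\nabla v| .
\]
By \eqref{har}, \eqref{Bpsi} and Lemma \ref{en}, the last integral is at most
\[
C\sqrt\Lambda\iint_{S_k}v|\nabla\mu|\lesssim\sqrt M\Big(\frac{\eta A}M\Big)^{1/2}\Big(\frac AM\Big)^{1/2}=\sqrt\chi\,M^{(\alpha-3)/2}A .
\]
Finally, $\psi u\ge M/C$ on $S_{k'}$, so
\[
\frac{A(k')}C\le\iint\psi uv\le\iint\zeta\Psi uv+M\iint v(\psi-\Psi)_++CM\iint_{\{v\le2m\}}v .
\]
Since $\psi-\Psi$ is an average of the functions $\psi^s$, the claim follows from \eqref{shift} and \eqref{tiny}.
\end{proof}

\begin{lemma}\label{crit}
Assume \eqref{hyp}, and suppose that for some constant $\epsilon_0>0$,
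\begin{equation}\label{gain}
\tilde A(k')\prec M^{-\epsilon_0}A(k)\qquad\text{whenever }k_0\le k<k'\le k_1 .
\end{equation}
Then $M\le C$.
\end{lemma}

\begin{proof}
We apply Lemma \ref{rec} and \eqref{gain} with an intermediate level. This gives $A(k')\prec M^{-\epsilon_1}A(k)$ for all $k<k'$, where $\epsilon_1=\frac12\min\{\epsilon_0,3-\alpha\}$. Start from $A(k_0)\le C$ and iterate a fixed number of times. For $k=\frac12(k_0+k_1)$ and each $K$, we obtain $A(k)\le M^{-K}$ when $M$ is large. On $\{U>\frac12\}$ we have $\mu>k_1$, and so $B\ge1/C$. By Lemma \ref{en}, for large $M$,
\[
\sup_t|\{u(\cdot,t)>M/2\}|\le M^{-3n-1}.
\]
On the other hand, \eqref{crude} shows that Lemma \ref{conc} applies at a maximum point of $u$, with $\lambda=1$, $q=2n$ and $r=M^{-3}$. So this supremum is at least $\delta_0M^{-3n}$, and $M$ must be bounded.
\end{proof}

\section{$L^\infty$ boundedness and proof of Theorem \ref{T1}}\label{S5}

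\begin{lemma}\label{inf}
In each of the cases (i), (ii), (iii) we have $T_{\max}=\infty$ and $u\le C$.
\end{lemma}

\begin{proof}
By Lemmas \ref{loc} and \ref{crit}, it suffices to verify \eqref{hyp} and \eqref{gain} for large $M$. Both hold, with $\lambda=\frac14$ and $b=\frac12(H(\frac12)-H(\frac14))$, if for some $\epsilon_0>0$
\begin{equation}\label{small}
M^{\alpha-2}v\le CM^{-\epsilon_0}\qquad\text{on }\{u>M/4\}.
\end{equation}

\emph{Case (iii).} Here \eqref{small} holds with $\epsilon_0=2-\alpha$, because $v\le\|v_0\|_\infty$.

\emph{Case (i).} Let $\beta=1-\frac3{2\alpha}$. The condition $\alpha<\alpha_*$ means that $6\alpha^2-14\alpha+3<0$, that is, $\alpha-2<\beta/3$. Choose $\gamma\in(0,\frac13)$ and $\epsilon_0>0$ with $\gamma\beta>\alpha-2+\epsilon_0$, and put $r=M^{-\gamma}$.

Suppose that $u(x_0,t_0)>M/4$ and $\kappa:=v(x_0,t_0)\ge M^{2-\alpha-\epsilon_0}$. By \eqref{har}, $v(x_0,t)\ge\kappa/2$ for $|t-t_0|\le M^{-1-\gamma/2}$. This range contains all the times considered in Lemma \ref{conc}, because $2r^2/(M\kappa)\le2M^{-1-\gamma}$. By Lemma \ref{grad} and Morrey's inequality, the oscillation of $v(\cdot,t)$ on $B_r(x_0)\cap\Omega$ is at most $Cr^\beta$. As $M\to\infty$,
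\[
r^\beta/\kappa\to0,\qquad M^{\alpha-2}r^{\beta}\|\nabla v\|_{L^{2\alpha}}\to0 .
\]
So Lemma \ref{conc} applies with $q=2\alpha$ and $\lambda=\frac14$. It gives $\io u(\cdot,t)\ge\frac{\delta_0}8M^{1-3\gamma}$ for some $t$, which contradicts \eqref{mass} for large $M$. This proves \eqref{small}.

\emph{Case (ii).} Now $\eta=\chi$ and $H=\ln$, so \eqref{hyp} holds with $b=1$ and $\lambda=\frac1{4e}$. Let $\phi=(\mu-k)_+$. This function is bounded. For large $M$ it vanishes for $t\le t_*$, by Lemma \ref{short}. By \eqref{mass}, $|\{\phi(\cdot,t)>0\}|\le C/M$. An integration by parts gives
\[
\io|\nabla(\phi v)|^2=\io v^2|\nabla\phi|^2-\io\phi^2v\Delta v .
\]
H\"older's inequality and the embedding $W^{1,2}(\Omega)\subset L^{2n/(n-1)}(\Omega)$ then yield
\begin{equation}\label{sob}
\tilde A(k')\le CM\iint\phi^2v^2\le CM^{1-\frac1n}\iint_{S_k}\big(v|\nabla\mu|^2+v(\Delta v)_-+v\big).
\end{equation}
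For $\delta>0$ put $w=((\Delta v)_--M^\delta)_+\one_{\{t>t_*\}}$, so that $w^2\le M^{-\delta(p-2)}(\Delta v)_-^p$. We apply the Cauchy--Schwarz inequality on unit time intervals, together with Lemma \ref{lap} and \eqref{crude}:
\[
\iint vw\le CM^{1-\frac{\delta(p-2)}2}\sum_{j\ge0}(j+2)^{1/2}e^{-j/(CM)}\le CM^{\frac52-\frac{\delta(p-2)}2}.
\]
As $p$ is arbitrary, $M\iint_{S_k}v(\Delta v)_-\prec A(k)$. By Lemma \ref{en} and \eqref{sob}, we obtain \eqref{gain} with $\epsilon_0=1/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The last assertion is Lemma \ref{inf}. For data \eqref{ini} and $\varepsilon\in(0,1)$, let $(u_\varepsilon,v_\varepsilon)$ be the classical solution with initial values $(P_\varepsilon u_0+\varepsilon,P_\varepsilon v_0)$. The constants above are uniform in $\varepsilon$. By Lemma \ref{inf}, \eqref{crude} and comparison,
\[
u_\varepsilon\le C,\qquad\|v_\varepsilon(\cdot,t)\|_{W^{1,\infty}}\le C,\qquad v_\varepsilon\ge e^{-Ct}\min v_0 .
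\]
Testing the first equation with $u_\varepsilon^2$ shows that $\nabla u_\varepsilon^2$ is bounded in $L^2(\Omega\times(0,T))$ for each $T$.

The rest is the compactness argument of \cite[Section 5]{Le1}. The first equation is of porous medium type, with bounded drift and source, and with a coefficient $v_\varepsilon$ bounded from above and below on $(0,T)$. The initial data are uniformly Lipschitz. By \cite[Theorem 1.3]{PV}, $u_\varepsilon$ is therefore bounded in a H\"older space on $\bar\Omega\times[0,T]$. The same holds for $v_\varepsilon$, and Schauder theory \cite{LSU} bounds $v_\varepsilon$ in $C^{2+\theta,1+\theta/2}$ for positive times.

Along a sequence $\varepsilon\to0$, the functions $u_\varepsilon$ and $v_\varepsilon$ thus converge locally uniformly, $v_\varepsilon$ converges in $C^{2,1}_{loc}(\bar\Omega\times(0,\infty))$, and $\nabla u_\varepsilon^2$ converges weakly in $L^2(\Omega\times(0,T))$ for each $T$. This allows us to pass to the limit in the identities of Definition \ref{D}.
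\end{proof}

\section{Finite-time blow-up}\label{S6}

The notation in this section is independent of the preceding ones. We may take $x_0=0$. Put
\[
\gamma=\alpha-1,\qquad a=\frac1\gamma,\qquad\beta_0=\frac\alpha{n\gamma}.
\]
The assumption $\alpha>\frac{2n}{n-2}$ is equivalent to $1-a-2\beta_0>0$. We can therefore fix $m\in\mathbb N$ and then $\sigma$ such that
\[
\beta:=\beta_0+\frac1{2m},\qquad\omega:=1-a-2\beta>0,\qquad0<4\sigma<\min\Big\{\omega,\frac1{2m}\Big\}.
\]
For $\tau=T-t>0$, define $\xi(x,t)$, $q(x,t)$ and $\rho(x,t)$ by
\[
x=\xi q^{\beta_0},\qquad q=\tau+|\xi|^{2m},\qquad\rho=q^\beta .
\]
The function $q$ is smooth, radial and nondecreasing in $|x|$. It is homogeneous of degree one under $(x,\tau)\mapsto(s^\beta x,s\tau)$. With $D=\partial_t-\beta_0q^{-1}x\cdot\nabla$, implicit differentiation gives
\begin{equation}\label{q}
Dq=-1,\quad D\xi=0,\quad q_t\le-\frac1{2m\beta},\quad|x|\le\rho,\quad|\nabla^jq|\le C_jq\rho^{-j}.
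\end{equation}
Our approximate solution is
\[
\bar u=(n\gamma q)^{-a},\qquad\bar v=1-\frac{|x|^2}{2\chi}.
\]
By \eqref{q}, $\bar u_t=\nabla\cdot(\bar u^\alpha x)$.

We shall choose, in this order, a large even integer $k$, a small radius $R$ with $\bar B_{2R}\subset\Omega$, and a small $T>0$. Then $q$ is as small as we wish on $B_{2R}$, and $\rho\le CR$ there. Constants $C$ are independent of $R$ and $T$, constants $C_0$ are also independent of $k$, and constants $C(R)$ are independent of $T$. We write $f=O_j(\phi)$ if $|\nabla^if|\le C\phi\rho^{-i}$ for all $i\le j$.

To measure the distance of $u$ from $\bar u$, we put
\[
Q=\frac{u^{-\gamma}}{n\gamma},\qquad\Phi=Q-\tau-|x|^{2m}Q^{-2m\beta_0}.
\]
Note that $\Phi=0$ for $Q=q$ and that $\partial_Q\Phi\ge1$. Let $Y(t)\in\mathbb R^d$ be the vector with the components
\begin{equation}\label{modes}
\frac{\partial_\xi^\mu\Phi(0,t)}{\tau^{1+\frac32\sigma-\frac{|\mu|}{2m}}}\quad(|\mu|\le2m),\qquad\frac{\partial_x^\mu(v-\bar v)(0,t)}{\tau^{3\sigma+(2-|\mu|)\beta}}\quad(|\mu|\le2).
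\end{equation}

For $y\in[-1,1]^d$ we define initial data as follows. On $B_{2R}$, let $\Phi(\cdot,0)$ be a polynomial of degree at most $2m$ in $\xi$, and let $v_0-\bar v$ be a polynomial of degree at most $2$ in $x$. Their coefficients are determined by $Y(0)=y$. These polynomials are $O_k(q^{1+3\sigma/2})$ and $O_k(q^{3\sigma}\rho^2)$, respectively. By the implicit function theorem, $\Phi(\cdot,0)$ determines a smooth positive $u_0$, and
\begin{equation}\label{data}
u_0-\bar u=O_k(q^{\frac32\sigma-a}),\qquad v_0-\bar v=O_k(q^{3\sigma}\rho^2).
\end{equation}
Using a fixed cutoff in $B_{2R}\setminus B_{3R/2}$, we join both functions to the constant $1$. The resulting data depend continuously on $y$, and $\frac12\le v_0\le2$.

Let $J=2m+3$. We call the solution \emph{trapped} on $[0,t_1]$, where $t_1<T$, if it exists and satisfies there:
\begin{itemize}
\item[(B1)] In $\bar B_R$, the quantities $q^a\rho^j|\nabla^j(u-\bar u)|$ and $\rho^{j-2}|\nabla^j(v-\bar v)|$ are at most $q^\sigma$ and $q^{2\sigma}$, respectively, for $j\le J$. Both are at most $1$ for $j\le\frac k2+1$.
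\item[(B2)] In $\bar\Omega\setminus B_R$, we have $\frac12\le u/u_0\le2$ and $v\ge\frac14$.
\item[(B3)] $Y(t)\in[-1,1]^d$.
\end{itemize}
By \eqref{data}, (B1) and (B2) hold strictly at $t=0$. In the next three lemmas the solution is trapped on $[0,t_1]$, and all statements refer to this interval.

\begin{lemma}\label{outer}
On $\{R/2\le|x|\le R\}$, each derivative of $u$ and $v$ is bounded by some $C(R)$. If $T$ is small, then (B2) holds strictly.
\end{lemma}

\begin{proof}
Outside $B_{R/4}$, the functions $u$ and $v$ are bounded from above and below, and the data are bounded in each $C^j$, in all cases uniformly in $T$ and $y$. We apply the local estimates of \cite{LSU} on successively smaller sets. The second equation gives a H\"older bound for $\nabla v$. The first equation is then uniformly parabolic with bounded coefficients, and gives a H\"older bound for $u$. Both bounds hold up to $\partial\Omega$ and up to $t=0$, so (B2) is strict for small $T$. Repeated interior Schauder estimates give the first claim.
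\end{proof}

Put $U_j=q^a\rho^j|\nabla^ju|$ and $V_j=\rho^{j-2}|\nabla^jv|$. We shall use Sobolev and interpolation inequalities on the sets $B_{c\rho(x)}(x)\cap B_R$, where $c$ is a small constant. On each such set $q$ is constant up to a bounded factor, and after rescaling the sets satisfy a uniform cone condition. We call them \emph{cells}.

\begin{lemma}\label{top}
If $k$ is large and $R$ and $T$ are small, then $U_j+V_j\le Cq^{-\sigma/2}$ in $B_R$ for $1\le j\le k-n$.
\end{lemma}

\begin{proof}
By (B1),
\begin{equation}\label{drift}
b:=\chi v\nabla v=-x+O_{J-1}(q^{2\sigma}\rho),\qquad\mathbf c:=\alpha u^\gamma b=-\beta_0\frac xq+O_1(q^{\sigma-1}\rho).
\end{equation}
The first equation reads $u_t+\mathbf c\cdot\nabla u+u^\alpha\nabla\cdot b=\nabla\cdot(uv\nabla u)+\ell uv$. The tensors $w=\nabla^ku$ and $z=\nabla^{k+1}v$ therefore satisfy
\begin{align*}
w_t+\mathbf c\cdot\nabla w+\mathcal Aw&=\nabla\cdot(uv\nabla w)-\chi u^\alpha v\,\nabla\cdot z+\mathcal R_1,\\
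z_t&=\Delta z-v\nabla w+\mathcal R_2 .
\end{align*}
Here $\mathcal A$ is the sum of the actions of the matrix $\nabla\mathbf c$ on the $k$ indices of $w$.

Each product in $\mathcal R_1$ and $\mathcal R_2$ contains at most $k+2$ derivatives. So at most one of its factors is not bounded by (B1). The only taxis terms in $\mathcal R_1$ that contain $w$ are $-\alpha\gamma u^{\gamma-1}(b\cdot\nabla u)w$ and $-\alpha u^\gamma(\nabla\cdot b)w$, and their coefficients do not depend on $k$. The diffusion, growth and consumption terms are smaller than the taxis terms by the factor $q^{1-a}\rho^{-2}=q^\omega$. With $N=1+\sum_{j<k}U_j+\sum_{1\le j\le k}V_j$, we thus have
\begin{align*}
q^{a+1}\rho^k|\mathcal R_1|&\le C_0U_k+Cq^\omega(U_{k+1}+U_k)+C(V_{k+1}+N),\\
q\rho^{k-1}|\mathcal R_2|&\le Cq^\omega(U_k+V_{k+1}+N).
\end{align*}

Let $X_1=U_k$, $X_2=q^{-\omega/2}V_{k+1}$ and $X_3=q^{\omega/2}U_{k+1}$. Define
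\[
E=\int_{B_R}q^{\sigma-n\beta}(X_1^2+X_2^2)=\int_{B_R}\big(q^{\lambda_1}|w|^2+q^{\lambda_2}|z|^2\big),
\]
where $|\lambda_i-2k\beta|\le C_0$. We differentiate $E$ and integrate by parts. By Lemma \ref{outer}, all boundary terms are bounded by $C(R)$. The interior terms are bounded by integrals of $q^{\sigma-n\beta-1}$ times the following quantities.

\emph{Transport and weights.} By \eqref{q} and \eqref{drift}, $(\partial_t+\mathbf c\cdot\nabla)q\le-1+Cq^\sigma$ and $q|\nabla\cdot\mathbf c|\le C_0$. Since $q$ is radially nondecreasing, $-q\nabla\mathbf c\le\beta_0+Cq^\sigma$ as a quadratic form. As $2k(\beta-\beta_0)=k/m$, the terms with $\mathbf c$, $\mathcal A$ and $\partial_tq^{\lambda_1}$ contribute at most $(C_0+Cq^\sigma-k/m)X_1^2$. By \eqref{q}, the term with $\partial_tq^{\lambda_2}$ contributes at most $(C_0-k/m)X_2^2$.

\emph{Diffusion.} The two diffusion terms contribute at most $-X_3^2/C_0+Cq^\omega(X_1^2+X_2^2)$.

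\emph{Coupling.} After one integration by parts in the term with $\nabla\cdot z$, the two coupling terms contribute at most $C_0X_2X_3+Cq^{\omega/2}X_1X_2$.

\emph{Remainders.} These contribute at most
\[
C_0X_1^2+Cq^{\omega/2}(X_1X_3+X_1^2+X_2^2)+C(X_1+X_2)N .
\]

Absorbing $X_3$ by Young's inequality, we arrive at
\[
E'\le\int_{B_R}q^{\sigma-n\beta-1}\Big\{\Big(C_0+Cq^\sigma-\frac km\Big)(X_1^2+X_2^2)+CN^2\Big\}+C(R).
\]
We take $k\ge m(C_0+2)$, and $R$ so small that $Cq^\sigma\le1$. Since $U_0$ and $V_1$ are bounded, interpolation bounds the mean of $N^2$ over a cell by the mean of $\epsilon(X_1^2+X_2^2)+C_\epsilon$. Summing over a covering by cells with bounded overlap, and taking $\epsilon$ small, we get
\[
E'\le C\int_{B_R}q^{\sigma-n\beta-1}dx+C(R)\le C\tau^{\sigma-1}+C(R).
\]
Initially $X_1\le C$ and $X_2=0$, so $E(0)\le C\int_{B_R}|x|^{\sigma/\beta-n}dx\le C$. Thus $E\le C$ if $T$ is small. It follows that the mean of $U_k^2+V_{k+1}^2$ over each cell is at most $Cq^{-\sigma}$. The claim follows by Sobolev's inequality.
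\end{proof}

\begin{lemma}\label{low}
If $k$ is large and $R$ and $T$ are small, then (B1) holds strictly. Moreover, $Y_iY_i'>0$ whenever $|Y_i|=1$.
\end{lemma}

\begin{proof}
We first show that in $B_R$
\begin{equation}\label{imp}
|u-\bar u|\le Cq^{\frac32\sigma-a},\qquad|v-\bar v|\le Cq^{3\sigma}\rho^2 .
\end{equation}
For $|x|\ge R/2$ and small $T$, this follows from \eqref{data} and Lemma \ref{outer}. So let $|x|<R/2$.

By (B1), $v_t=\Delta v-uv=O_3(q^{-a})$, and $q^{-a}=q^{\omega-1}\rho^2$. Hence
\begin{equation}\label{vt}
v_t=O_3(q^{4\sigma-1}\rho^2).
\end{equation}
We have $\nabla^3v_0=0$, $q_t\le-1/C$ and $4\sigma<\beta$. Integration in time therefore gives $|\nabla^3v|\le Cq^{4\sigma-\beta}\le C|x|^{4\sigma/\beta-1}$. Taylor's formula at the origin and (B3) now give the second estimate in \eqref{imp}.

By (B1) and \eqref{drift}, $u_t=\nabla\cdot(u^\alpha x)+O_{2m+1}(q^{2\sigma-a-1})$. In terms of $Q$, this says
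\[
Q_t-\beta_0Q^{-1}x\cdot\nabla Q=-1+\mathcal R,\qquad\mathcal R=O_{2m+1}(q^{2\sigma}).
\]
A direct computation then gives $\Phi_t-\beta_0Q^{-1}x\cdot\nabla\Phi=\mathcal R\,\partial_Q\Phi$. By (B1), $\Phi=O_J(q^{1+\sigma})$ and $Q^{-1}-q^{-1}=O_J(q^{\sigma-1})$. So $D\Phi=O_{2m+1}(q^{2\sigma})$.

In the variables $(\xi,t)$, the operator $D$ is $\partial_t$, and $|\nabla_\xi^jx|\le C\rho q^{-j/(2m)}$. Therefore
\begin{equation}\label{Pt}
|\partial_t\nabla_\xi^j\Phi|\le Cq^{2\sigma-\frac j{2m}}\qquad\text{for }j\le2m+1 .
\end{equation}
For small $T$, the curves $\xi=\text{const}$ that end in $B_{R/2}$ stay in $B_R$ at earlier times. Initially $\nabla_\xi^{2m+1}\Phi=0$. Integrating \eqref{Pt} and using $2\sigma<\frac1{2m}$, we get
\[
|\nabla_\xi^{2m+1}\Phi|\le Cq^{2\sigma-\frac1{2m}}\le C|\xi|^{4m\sigma-1}.
\]
Taylor's formula in $\xi$ and (B3) give $|Q-q|\le|\Phi|\le Cq^{1+\frac32\sigma}$. This is the first estimate in \eqref{imp}.

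We now interpolate on cells between \eqref{imp} and Lemma \ref{top}. With $\theta=j/(k-n)$, the two quantities in (B1) are at most
\[
Cq^{(\frac32-2\theta)\sigma}\qquad\text{and}\qquad Cq^{(3-\frac72\theta)\sigma}.
\]
For large $k$, we have $\theta\le\frac18$ if $j\le J$, and $\theta\le\frac23$ if $j\le\frac k2+1$. In all cases the exponents are larger than those required in (B1). So (B1) is strict when $R$ is small.

Finally, each component in \eqref{modes} has the form $Y_i=\tau^{-\lambda}h(t)$ with $\lambda\ge\sigma$. At the origin $q=\tau$, so \eqref{vt} and \eqref{Pt} give $|h'|\le C\tau^{\lambda-1+\sigma/2}$. Hence $|\tau Y_i'-\lambda Y_i|\le CT^{\sigma/2}$, which proves the last claim for small $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
For $y\in[-1,1]^d$, let $t(y)\le T$ be the supremum of all $t_1$ such that the solution is trapped on $[0,t_1]$. Suppose that $t(y)<T$ for every $y$.

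Then $u$ is bounded up to time $t(y)$, so the solution exists beyond that time. By Lemmas \ref{outer} and \ref{low}, (B1) and (B2) are strict on $[0,t(y)]$. Therefore $t(y)$ is the first time at which $Y$ meets $\partial[-1,1]^d$, and by Lemma \ref{low} it leaves the cube transversally there. Continuous dependence on the data, together with interior regularity, shows that $y\mapsto Y(t(y))$ is continuous. This map takes values in $\partial[-1,1]^d$. It is the identity on that set, because $t(y)=0$ there. But there is no retraction of a cube onto its boundary.

Hence for some $y$ the solution is trapped on $[0,t_1]$ for all $t_1<T$. Since $q(0,t)=T-t$ and $q\ge|x|^{1/\beta}$, all assertions of the theorem follow from (B1) and (B2).
\end{proof}

\end{document}
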